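\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Three-stage Clos networks: Random routing achieving vanishing loss with $n+o(n)$ middle switches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A three-stage Clos network is considered, with $m$ middle switches and $n$ ports on each input and output switch. Calls arrive as Poisson processes with an arbitrary traffic matrix and have phase-type holding times. Each call takes a middle switch chosen uniformly at random among those that can carry it, and is lost if there is none. Calls are never rearranged.

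Excluding internal blocking altogether requires $m\ge 2n-1$ in a large network, whatever the routing rule. The approximations of Jacobaeus and Lee predict that about half as many middle switches make blocking rare. These approximations postulate a distribution of the busy links instead of deriving it from the dynamics.

We prove the prediction for the actual process. If the load on each input and output switch is at most $\min\{n,\rho m\}$, where $\rho<1$ and $m\le 2n$, then the steady-state loss probability is at most $Cm^{-\gamma}$. The constants $C,\gamma>0$ depend neither on the number of switches nor on the traffic matrix. Hence $n+o(n)$ middle switches suffice for all admissible traffic, which is optimal to first order. We also show that Lee's value for the number of idle paths is asymptotically a lower bound for every traffic matrix, and is exact for diffuse traffic.
\end{abstract}

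\section{Introduction}

The three-stage network of Clos \cite{Clos} is the standard way to build a large switch from small ones. Its cost is proportional to the number $m$ of middle switches, so the basic design question is how small $m$ can be, relative to the number $n$ of ports on an outer switch. If calls in progress can be rearranged, then $m=n$ is enough \cite{Benes}. If they cannot, then $m=2n-1$ is enough \cite{Clos}, and in a large network no routing rule can guarantee the absence of blocking with fewer \cite{TWH}.

In practice calls arrive and leave at random, and a small loss probability is acceptable. The classical formulas of Jacobaeus \cite{Jac} and Lee \cite{Lee} indicate that $m$ can then be close to $n$. They assume that the idle links at two different switches form independent random sets. The traffic process does not have this property, because every call occupies the same middle switch at both of its ends, and its route is chosen in view of the calls already present.

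In this paper we analyze the traffic process itself, under the simplest rule, {\em random routing}. Our {\bf main result} is that its steady-state loss probability tends to zero, polynomially in $m$, at every link utilization $\rho<1$. The bound is uniform in the number of switches and in the traffic matrix. For $\rho<1/2$ vanishing loss is elementary, since the two ends of a call then typically have fewer than $m$ busy links in total. We are not aware of an earlier proof, for general traffic matrices, at any $\rho>1/2$.

There are three difficulties. First, the process is not reversible, and its stationary distribution is not known explicitly. Second, the number of call types may be arbitrarily large compared with $m$, and their rates arbitrarily uneven, so there is no finite-dimensional fluid limit to work with. Third, there are states in which the links are far from full and yet every call is blocked. For example, let six call types form a cycle, and let each of the three pairs of opposite types occupy a third of the middle switches. Then only two thirds of the links at each switch are busy, but no further call can be routed. We have to show that departures dissolve all such patterns, including those confined to a small part of a huge network.

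Random routing needs no knowledge of the traffic. It can be implemented by probing the middle switches in random order. Our second theorem implies that a typical call needs only a bounded number of probes.

\subsection{Brief Literature Review}

The first related line of work concerns blocking in connecting networks. Bene\v{s} \cite{Benes} formulated Markov models of the traffic. Quantitative results for large networks have mostly been obtained in static models, where the distribution of the state is an assumption. Examples are \cite{Jac,Lee}, the model and limit theorems of Pippenger \cite{Pip75,Pip91}, and the model of Yang and Wang \cite{YW}, whose simulations show little blocking when $m$ is only moderately larger than $n$. Independence approximations of the same kind are used for wavelength assignment in optical networks \cite{BH}. The product-form theory of loss networks \cite{Kelly} describes the rearrangeable network, but not the one studied here.

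A second line concerns service systems with packing constraints. A middle switch is a server whose feasible configurations are matchings, and random routing is then the algorithm GRAND-F of Stolyar \cite{St17}. For a fixed set of customer types, \cite{St17} proves local stability of a fluid equilibrium without blocking, and conjectures that steady-state blocking vanishes at all subcritical loads; see also \cite{St24}. Our theorem gives vanishing blocking for bipartite matching constraints, with no restriction on the number of types. For systems with infinitely many servers, Stolyar and Zhong \cite{SZ15,SZ21} analyze random placement through an entropy function, whose drift measures the failure of detailed balance. In \cite{SZ21} this drift is estimated directly for the pre-limit process, using lower bounds on configuration counts that come from a reserve of empty servers. We also use the drift of an entropy as a measure of imbalance. Here there is no reserve, and most configurations never occur, so we apply it to the stationary distribution instead of the configuration counts.

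A third line is online edge coloring, where the same rule was proposed by Bar-Noy, Motwani and Naor \cite{BMN}. Dudeja, Goswami and Saks \cite{DGS} show that it succeeds with $(1+\veps)\Delta$ colors on simple graphs of large maximum degree $\Delta$ that are dense or randomly ordered. Other algorithms reach $(1+o(1))\Delta$ colors on very dense multigraphs in random order \cite{AMSZ}, and on simple graphs with $\Delta$ superlogarithmic in any fixed order \cite{BSVW}. In these works edges never leave.

Several of our tools are known. The quantity $\ce$ below is a form of the entropy production of a Markov chain \cite{Schn}. Our moves on matchings are those of the Jerrum--Sinclair chain \cite{JS}. Lemma~\ref{lem-disc} is a variant of the selection-bias bound of Russo and Zou \cite{RZ}. Exchanging two matchings along a path, as in Section~\ref{sec-lee}, is the classical Kempe-chain argument; compare \cite{HL}.

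\subsection{Organization}

Section~\ref{sec-model} defines the model, and Section~\ref{sec-main} states the results. Section~\ref{sec-prelim} contains preliminary facts. Theorems~\ref{thm-main} and \ref{thm-lee} are proved in Sections~\ref{sec-proof} and \ref{sec-lee}, with three auxiliary estimates deferred to the Appendix. Section~\ref{sec-discuss} lists what remains open.

\subsection{Basic Notation and Conventions}

We write $a^+=\max\{a,0\}$, and $I\{\cdot\}$ for an indicator. Logarithms are natural, and $\Ent(X)$ is the Shannon entropy of a discrete random element $X$. The harmonic numbers are $H(a)=\sum_{i=1}^a 1/i$, with $H(0)=0$. Probabilities $\pr$ and expectations $\E$ refer to the stationary regime. The letter $C$ denotes a positive constant that may change from line to line. Unless stated otherwise, it depends only on $\rho$ and on the holding time distribution.

\section{System Model}
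\label{sec-model}

\subsection{Clos Network with Poisson Traffic}

There are finite sets $V_1$ of input switches and $V_2$ of output switches. We call the elements of $V=V_1\cup V_2$ {\em vertices}, and the $m$ middle switches {\em colors}. Each vertex has $n$ external ports and one link to each middle switch. A call of {\em type} $e=uv$, with $u\in V_1$ and $v\in V_2$, needs a port at each of its two ends, and the links from both ends to a common middle switch. A color is {\em busy} at $v$ if the corresponding link is in use, and {\em free} at $v$ otherwise. Thus the calls of each color form a matching. Let $d_v\le n$ be the number of calls at $v$, and let
$$
A_e=\text{the number of colors that are free at both ends of } e .
$$

Calls of type $e$ arrive as independent Poisson processes of rates $\lambda_e\ge0$. Put $\lambda(v)=\sum_{e\ni v}\lambda_e$ and $\Lambda=\sum_e\lambda_e>0$.

Holding times are i.i.d., with a phase-type distribution of mean $1$. A call starts in phase $s\in\{1,\dots,k\}$ with probability $q_{0s}$, jumps from $s$ to $s'\neq s$ at rate $q_{ss'}$, and ends at rate $q_{s0}$. Let $g_s$ be the mean time it spends in phase $s$. After discarding unreachable phases, $g_s>0$ and $\sum_{s\ge1} g_s=1$. Put $g_0=1$ and
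$$
\kappa_{ss'}=g_sq_{ss'},\qquad s\ne s' \text{ in } \{0,1,\dots,k\}.
$$
This is the mean number of transitions $s\to s'$ per call. Hence $\sum_{s'}\kappa_{ss'}=\sum_{s'}\kappa_{s's}$ for each $s$, and $\sum_s\kappa_{s0}=1$. The directed graph $\{(s,s'):\kappa_{ss'}>0\}$ is strongly connected. Exponential holding times are the case $k=1$.

\subsection{Random Routing}

\begin{definition}[Random routing]
An arriving call of type $e=uv$ is lost if $d_u=n$, or $d_v=n$, or $A_e=0$. Otherwise it receives a color chosen uniformly at random among the $A_e$ colors free at both ends, and keeps this color until it leaves.
\end{definition}

A call in progress is a triple $(e,c,s)$ of a type with $\lambda_e>0$, a color and a phase. A {\em state} $\sigma$ is a set of calls in which each color forms a matching and all $d_v\le n$. The state process is a finite irreducible Markov chain. Its stationary distribution $P$ is positive on all states, and is invariant under permutations of the colors. We set $P=0$ on sets of calls that are not states. Since Poisson arrivals see time averages, the fraction of calls lost is
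$$
P_{\rm loss}=\sum_{e=uv}\frac{\lambda_e}{\Lambda}\,\pr\{d_u=n,\text{ or } d_v=n,\text{ or } A_e=0\}.
$$

\subsection{Asymptotic Regime}

We fix $\rho\in(0,1)$ and the holding time distribution, and consider all networks such that
\begin{equation}\label{eq-load}
m\le 2n \qquad\text{and}\qquad \lambda(v)\le\min\{n,\rho m\}\quad\text{for all } v\in V.
\end{equation}
The first condition only excludes networks that have no internal blocking, by \cite{Clos}. The scaling parameter is $m\to\infty$. The sets $V_1,V_2$, the number $n$ and the rates may depend on $m$ in any way consistent with \eqref{eq-load}.

\section{Main Results}
\label{sec-main}

\begin{thm}\label{thm-main}
There are constants $C,\gamma>0$, depending only on $\rho$ and the holding time distribution, such that under random routing every network satisfying \eqref{eq-load} has
$$
P_{\rm loss}\le Cm^{-\gamma}.
$$
\end{thm}

In particular, the network with $m=n$ has vanishing loss at every utilization below $1$. At full load we obtain the following.

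\begin{cor}
There is a sequence $m(n)=n+o(n)$ such that, under random routing with $m(n)$ middle switches, $P_{\rm loss}\to0$ as $n\to\infty$, uniformly over all $V_1,V_2$ and all rates with $\max_v\lambda(v)\le n$. Conversely, if $\lambda(v)=n$ for all $v$, then every routing rule, even with rearrangement, loses at least a fraction $1-m/n$ of the calls.
\end{cor}

\begin{proof}
For each integer $j\ge1$, apply Theorem~\ref{thm-main} with $m=\lceil(1+1/j)n\rceil$ and $\rho=j/(j+1)$. Then let $j$ grow slowly enough with $n$. The converse follows from Little's law, because a vertex carries at most $m$ calls.
\end{proof}

In Lee's approximation, the fraction of middle switches available to a call of type $e=uv$ is
$$
\alpha_e=\Big(1-\frac{\lambda(u)}{m}\Big)\Big(1-\frac{\lambda(v)}{m}\Big)\ge(1-\rho)^2 .
$$

\begin{thm}\label{thm-lee}
There is a function $\epsilon(m)\to0$, depending only on $\rho$ and the holding time distribution, such that under random routing every network satisfying \eqref{eq-load} has
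\begin{align}
\sum_e\frac{\lambda_e}{\Lambda}\,\E\Big[\big((\alpha_e-A_e/m)^+\big)^2\Big]&\le\epsilon(m),\label{eq-lee1}\\
\sum_e\frac{\lambda_e}{\Lambda}\,\E\big[(\alpha_e-A_e/m)^2\big]&\le\epsilon(m)+\frac{4\max_e\lambda_e}{m}.\label{eq-lee2}
\end{align}
\end{thm}

Thus Lee's value is asymptotically a lower bound for all traffic, and it is exact when $\max_e\lambda_e=o(m)$. Some such condition is needed for exactness: with a single call type, $A_e/m$ is close to $\sqrt{\alpha_e}$.

\section{Preliminaries}
\label{sec-prelim}

\paragraph{Comparison with an infinite-server system.}
Feed the same calls into a system that accepts all of them, and consider the two systems jointly in the stationary regime. Let $N_{e,s}$ be the number of type-$e$ calls in phase $s$ in the second system. These are independent Poisson variables with means $\lambda_eg_s$, and they dominate the corresponding numbers in the network. In particular $d_v\le N_v$, where $N_v=\sum_{e\ni v}\sum_sN_{e,s}$ is Poisson with mean $\lambda(v)$. Define
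$$
\veps=\frac{1-\rho}{2},\qquad V_o=\{v:d_v>(1-\veps)m\},\qquad
\beta_0=\sum_{e=uv}\lambda_e\,\pr\{d_u=n\text{ or }d_v=n\}.
$$
Every vertex outside $V_o$ has at least $\veps m$ free colors.

\begin{lem}\label{lem-basic}
$\E|V_o|\le C\Lambda m^{-3}$ and $\beta_0\le C\Lambda m^{-1/2}$.
\end{lem}

The proof is in Appendix~\ref{app-a}. Next let $R_e=\sum_sq_{s0}N_{e,s}$, so that $\E R_e=\lambda_e$. For a set $X$ of types, write $\lambda(X)=\sum_{e\in X}\lambda_e$ and $R(X)=\sum_{e\in X}R_e$.

\begin{lem}\label{lem-disc}
If $X$ is a random set of types, depending on $(N_{e,s})$ in any way, then
$$
\E[\lambda(X)-R(X)]\le C\sqrt{\E\lambda(X)\cdot\Ent(X)} .
$$
\end{lem}

This is also proved in Appendix~\ref{app-a}.

\paragraph{Entropy production.}
A {\em slot} is a triple $x=(\tau,e,c)$ of a state, a type and a color, such that adding the call $(e,c,s)$ to $\tau$ gives a state. Define
$$
F_0(x)=\frac{P(\tau)\lambda_e}{A_e(\tau)},\qquad F_s(x)=\frac{P(\tau+(e,c,s))}{g_s},\quad s\ge1 .
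$$
Each transition of the chain belongs to exactly one slot $x$ and one pair $(s,s')$, where $0$ means that the call is absent. Its stationary flow is $\kappa_{ss'}F_s(x)$. Put
$$
J(F)=\sum_{s\ne s'}\kappa_{ss'}\Big(F_s\log\frac{F_s}{F_{s'}}-F_s+F_{s'}\Big),\qquad \ce=\sum_xJ(F(x)).
$$
Each summand of $J$ is at least $\kappa_{ss'}(\sqrt{F_s}-\sqrt{F_{s'}})^2\ge0$. If we had $\ce=0$, then adding a type-$e$ call in phase $s$ would multiply $P$ by exactly $g_s\lambda_e/A_e$.

\begin{lem}\label{lem-identity}
$\displaystyle\ce=\sum_{x=(\tau,e,c)}\Big(\sum_{s\ge1}\kappa_{s0}F_s(x)-F_0(x)\Big)\log A_e(\tau).$
\end{lem}

\begin{proof}
Let $f(\sigma)=\log P(\sigma)-\sum_{(e,c,s)\in\sigma}\log(\lambda_eg_s)$. A transition $s\to s'$ in slot $x$ changes $f$ by
$$
\log(F_{s'}/F_s)+\big(I\{s'=0\}-I\{s=0\}\big)\log A_e(\tau).
$$
Multiply by the flow $\kappa_{ss'}F_s$ and sum over all transitions. The result is zero by stationarity. Finally, $\sum_{s\neq s'}\kappa_{ss'}(F_{s'}-F_s)=0$ in each slot, by the balance property of $\kappa$.
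\end{proof}

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

We begin with an informal outline. We call a vertex congested if its calls have few colors to choose from. In Subsection~\ref{sec-cong} we bound $\ce$ in terms of the number of congested vertices. The bound only says that the imbalance is of order one per affected call. In Subsection~\ref{sec-moves} we show that this is enough to shift a call from one neighbor to another while changing $P$ by a bounded factor. Subsection~\ref{sec-layers} repeats such shifts along alternating paths. It follows that a very congested vertex must be matched to a congested one, in nearly every color in which it can reach a free vertex by such a path. Since each vertex is free in a fraction $\veps$ of the colors, a counting argument in Subsection~\ref{sec-complete} shows that congested vertices outnumber very congested ones by a fixed factor. Iterating over about $\log m$ scales gives the theorem.

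\subsection{A Measure of Congestion and Its Basic Properties}
\label{sec-cong}

Define
$$
\zeta_e=\frac{\lambda_e}{A_e+1},\qquad Z_v=\sum_{e\ni v}\zeta_e,\qquad
\beta=\E\sum_e\zeta_e,\qquad w(t)=\E\sum_{v\in V}\min\Big\{1,\frac{Z_v}{t}\Big\}.
$$
The function $w$ is non-increasing, and $\E|\{v:Z_v\ge t\}|\le w(t)$. Since $Z_v\le m$,
\begin{equation}\label{eq-beta}
\Lambda P_{\rm loss}\le\beta_0+\beta,\qquad \beta\le m\,w(t)\quad\text{for }1\le t\le m .
\end{equation}
If $d_v\le\veps m/2$ and $y\notin V_o$, then $A_{vy}\ge\veps m/2$. So $Z_v\le2\lambda(v)/(\veps m)+\sum_{y\in V_o}\lambda_{vy}$ whenever $d_v\le\veps m/2$. By Markov's inequality and Lemma~\ref{lem-basic},
\begin{equation}\label{eq-w1}
w(1)\le\frac{4\Lambda}{\veps m}+\frac{4\Lambda}{\veps m}+m\,\E|V_o|\le\frac{C\Lambda}{m}.
\end{equation}

\begin{lem}\label{lem-ep}
There is a constant $C_0\ge1$, depending only on $\rho$ and the holding time distribution, such that
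$$
\ce\le C_0\big(m\,w(t)+\Lambda m^{-1/8}\big)\qquad\text{for all }1\le t\le\sqrt m .
$$
\end{lem}

The proof is in Appendix~\ref{app-b}. By Lemma~\ref{lem-identity}, $\ce$ compares the values of $\log A_e$ at departures and at arrivals. We express this difference through random samples of colors. A sample carries little information compared with the number of calls, so Lemma~\ref{lem-disc} applies.

\subsection{Moving a Single Call}
\label{sec-moves}

Fix $t\in[1,\sqrt m]$. For $u\in V_1$ and $y\in V_2$, and an extra symbol $*$, define
$$
\pi(u,y)=\frac{\zeta_{uy}}{\max\{Z_u,t\}},\qquad \pi(u,*)=\frac{1}{\max\{Z_u,t\}},\qquad b(y)=\sum_{u\in V_1}\pi(u,y).
$$
For $D\subseteq V_2$, let $\pi(u,D)=\sum_{y\in D}\pi(u,y)$. Note that $\pi(u,V_2)=\min\{1,Z_u/t\}$ and $b(y)\le m$.

Let $\sigma^\circ$ be the state $\sigma$ with all calls of color $1$ removed. A superscript $\circ$ on any function of the state means that it is evaluated at $\sigma^\circ$. Since $A_e\le A_e^\circ\le A_e+1$,
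\begin{equation}\label{eq-stable}
\tfrac12\zeta\le\zeta^\circ\le\zeta,\qquad \tfrac12Z\le Z^\circ\le Z,\qquad \tfrac12\pi\le\pi^\circ\le2\pi,\qquad \tfrac12b\le b^\circ\le2b .
\end{equation}
For $u\in V_1$, let $\sigma(u)$ be the partner of $u$ in color $1$, with $\sigma(u)=*$ if color $1$ is free at $u$.

A {\em move} is a triple $(\sigma,u,y)$ such that $\lambda_{uy}>0$ and color $1$ is free at $y\in V_2$. Put $y'=\sigma(u)$. The result $\sigma'$ of the move is obtained by replacing the color-$1$ call $uy'$ with a color-$1$ call $uy$ in the same phase. If $y'=*$, we simply add a color-$1$ call $uy$ in phase $1$. A move does not change $\sigma^\circ$, and it is determined by $(\sigma',u,y')$. We call it {\em $K$-good} if
$$
P(\sigma)\pi^\circ(u,y)\le K\,P(\sigma')\pi^\circ(u,y').
$$
In particular, the result of a $K$-good move is a state.

\begin{lem}\label{lem-move}
For each $\eta>0$ there is $K$, depending only on $\eta$ and the holding time distribution, such that
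$$
\sum_{\text{\rm moves that are not $K$-good}}P(\sigma)\pi^\circ(u,y)\le\frac{\eta\ce+K\beta_0}{m}.
$$
\end{lem}

\begin{proof}
Call a slot {\em $K$-balanced} if $\max_{s\ge0}F_s\le K\min_{s\ge0}F_s$. Let $\iota(K)$ be the infimum of $J(F)$ over vectors with $\max F_s=1$ and $\min F_s<1/K$. The function $J$ extends to a lower semicontinuous function on the compact set $\{F\ge0:\max F_s=1\}$. By strong connectivity, it is infinite wherever some coordinate vanishes. Hence $\iota(K)\to\infty$ as $K\to\infty$. By homogeneity of $J$ and color symmetry,
\begin{equation}\label{eq-unbal}
\sum_{\text{color-$1$ slots that are not $K$-balanced}}\max_sF_s(x)\le\frac{\ce}{m\,\iota(K)}.
\end{equation}
We use the formula for $F_0$ for every triple $x=(\tau,e,1)$ in which color $1$ is free at both ends of $e$. If such a triple is not a slot, then an end of $e$ has no idle port. So, by color symmetry, the sum of $F_0$ over these non-slots is at most $\beta_0/m$. For all such triples $A_e(\tau)=A_e^\circ\ge1$, and therefore
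$$
P(\tau)\zeta^\circ_e\le F_0(x)\le2P(\tau)\zeta_e^\circ .
$$

Fix $K_1,K_2>1$ and consider a move. Let $\tau$ be $\sigma$ without the color-$1$ call at $u$, if there is one. Let $s$ be the phase of the new call, and put $x=(\tau,uy,1)$.

Suppose first that $y'\ne*$, and put $x'=(\tau,uy',1)$, which is a slot. We have $P(\sigma)=g_sF_s(x')$ and $\pi^\circ(u,V_2)\le1$. So, by \eqref{eq-unbal}, the moves for which $x'$ is not $K_1$-balanced contribute at most $\ce/(m\iota(K_1))$. For the other moves,
\begin{align*}
P(\sigma)\pi^\circ(u,y)&\le2K_1g_sP(\tau)\zeta^\circ_{uy'}\pi^\circ(u,y)\\
&=2K_1g_sP(\tau)\zeta^\circ_{uy}\pi^\circ(u,y')\le2K_1g_sF_0(x)\pi^\circ(u,y').
\end{align*}
If $y'=*$, we have directly
$$
P(\sigma)\pi^\circ(u,y)=P(\tau)\zeta^\circ_{uy}\pi^\circ(u,*)\le F_0(x)\pi^\circ(u,*).
$$

If $x$ is a $K_2$-balanced slot, then $F_0(x)\le K_2P(\sigma')/g_s$. In both cases the move is then $K$-good, with $K=3K_1K_2/g_1$. For any other $x$, we sum the last two bounds over $y'$ and $s$, and get at most $3K_1F_0(x)$. Thus the sum in the lemma is at most
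$$
\frac{\ce}{m\,\iota(K_1)}+\frac{3K_1\ce}{m\,\iota(K_2)}+\frac{3K_1\beta_0}{m}.
$$
It remains to choose $K_1$ large, and then $K_2$ large.
\end{proof}

\subsection{Moving Calls along Alternating Paths}
\label{sec-layers}

Let $\theta_1,\theta_2,\dots\in(0,1)$ satisfy $\theta_{j+1}\le\theta_j/2$; they will be chosen later. For each state and each color $c$, let $D_0^c$ be the set of $y\in V_2$ at which $c$ is free. For $j\ge1$, define
\begin{align*}
U_j^c&=\{u\in V_1:\ \pi(u,D_{j-1}^c)\ge\theta_j\},\\
D_j^c&=D_0^c\cup\{y\in V_2:\ b(y)\le1/\theta_j,\text{ and $y$ is matched in color $c$ to a vertex of }U_j^c\}.
\end{align*}
By induction, both families of sets increase with $j$. Let
$$
\varphi_j(y)=\frac1m|\{c:y\in D_j^c\}|,\qquad \psi_j(u)=\frac1m|\{c:u\in U_j^c\}| .
$$

\begin{lem}\label{lem-layers}
In every state, for all $u\in V_1$ and $y\in V_2$:

(i) $\sum_{y\in V_2}\pi(u,y)\big(\varphi_j(y)-\psi_{j+1}(u)\big)^+\le\theta_{j+1}$ for $j\ge0$;

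(ii) $\varphi_j(y)\le\varphi^\circ_{j+1}(y)+1/m$ and $\psi_j^\circ(u)\le\psi_{j+1}(u)+1/m$ for $j\ge1$.
\end{lem}

\begin{proof}
(i) The positive part is at most $m^{-1}|\{c:y\in D_j^c,\ u\notin U_{j+1}^c\}|$. For each $c$ with $u\notin U^c_{j+1}$, we have $\pi(u,D_j^c)<\theta_{j+1}$.

(ii) For $c\ne1$, the calls of color $c$ are the same in $\sigma$ and $\sigma^\circ$. By \eqref{eq-stable}, the condition $\theta_{j+1}\le\theta_j/2$, and induction on $j$, the sets $U_j^c$ and $D_j^c$ of either state are contained in the sets $U^c_{j+1}$ and $D^c_{j+1}$ of the other. Color $1$ accounts for the term $1/m$.
\end{proof}

The next lemma is the key step. It says that, for $u\in U_j^1$, the partner $\sigma(u)$ rarely falls in a set of small $\pi^\circ(u,\cdot)$-weight, provided that this set is determined by the other colors. Let $h(\sigma^\circ,u,y)\in\{0,1\}$ be any function of $\sigma^\circ$, $u\in V_1$ and $y\in V_2\cup\{*\}$, and put
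$$
\|h\|=\E\sum_{u\in V_1}\ \sum_{y\in V_2\cup\{*\}}\pi^\circ(u,y)h(\sigma^\circ,u,y).
$$

\begin{lem}\label{lem-slide}
For each $j\ge1$ and $\eta>0$ there is $C_j\ge1$, depending only on $\eta$, $\theta_1,\dots,\theta_j$ and the holding time distribution, such that for all $h$,
$$
\E\sum_{u\in U_j^1}h(\sigma^\circ,u,\sigma(u))\le C_j\|h\|+\frac{\eta\ce+C_j\beta_0}{m}.
$$
\end{lem}

\begin{proof}
Put $L=2/\theta_j$. A {\em chain} of length $\ell$ in $\sigma$ is a sequence of distinct vertices $u_1,y_1,\dots,u_\ell,y_\ell$, with $u_i\in V_1$ and $y_i\in V_2$, such that color $1$ is free at $y_\ell$ and
$$
\sigma(u_{i+1})=y_i,\qquad b^\circ(y_i)\le L\qquad\text{for }i<\ell .
$$
Its weight is $\prod_{i\le\ell}\pi^\circ(u_i,y_i)$, and we only consider chains of positive weight. Let $\Phi_\ell$ be the expectation of the sum, over all chains of length $\ell$, of the weight times $h(\sigma^\circ,u_1,\sigma(u_1))$.

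Define the level of $u\in U_j^1$ as the least $i$ with $u\in U_i^1$. If $u$ has level $i$, then $\pi^\circ(u,D^1_{i-1})\ge\theta_i/2$. Each $y\in D^1_{i-1}$ is either free in color $1$, or has $b^\circ(y)\le L$ and is matched to a vertex of lower level. If the levels of $u_1,u_2,\dots$ strictly decrease, then the vertices of the sequence are automatically distinct. So, by induction on $i$, the chains that start at $u$ and have strictly decreasing levels have total weight at least $\prod_{l\le i}(\theta_l/2)$. Therefore
$$
\E\sum_{u\in U_j^1}h(\sigma^\circ,u,\sigma(u))\le\prod_{l\le j}\frac{2}{\theta_l}\cdot\sum_{\ell\le j}\Phi_\ell .
$$
It now suffices to prove, by induction on $\ell$, that for every $\eta'>0$ there is a constant $C'$, depending only on $\eta',\ell,L$ and the holding time distribution, with
\begin{equation}\label{eq-phi}
\Phi_\ell\le C'\|h\|+(\eta'\ce+C'\beta_0)/m .
\end{equation}

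Take $\eta''>0$ and the corresponding $K$ from Lemma~\ref{lem-move}. A chain of length $1$ is a move. Since a move is determined by $(\sigma',u,y')$, the $K$-good moves contribute at most $K\|h\|$ to $\Phi_1$. Lemma~\ref{lem-move} bounds the rest, which gives \eqref{eq-phi} for $\ell=1$.

For $\ell\ge2$, apply the move $(\sigma,u_\ell,y_\ell)$, for which $y'=y_{\ell-1}$. If it is $K$-good, then $u_1,\dots,y_{\ell-1}$ is a chain in $\sigma'$, and $\sigma'(u_1)=\sigma(u_1)$. The state $\sigma'$, this shorter chain and $u_\ell$ determine $\sigma$ and the original chain. We bound $P(\sigma)\pi^\circ(u_\ell,y_\ell)$ by $KP(\sigma')\pi^\circ(u_\ell,y_{\ell-1})$ and sum over $u_\ell$, using $b^\circ(y_{\ell-1})\le L$. These chains thus contribute at most $KL\Phi_{\ell-1}$.

For the other chains, fix the last move and sum over the initial segment. The vertex $y_{\ell-1}=\sigma(u_\ell)$ is determined, and the sum of $\pi^\circ(u_{\ell-1},y_{\ell-1})$ over $u_{\ell-1}$ is at most $L$. Continuing backwards, the initial segments have total weight at most $L^{\ell-1}$. Hence
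$$
\Phi_\ell\le KL\,\Phi_{\ell-1}+L^{\ell-1}(\eta''\ce+K\beta_0)/m .
$$
Choose $\eta''=\eta'/(2L^{\ell-1})$, which fixes $K$. Then apply the induction hypothesis with $\eta'/(2KL)$ in place of $\eta'$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm-main}}
\label{sec-complete}

We now fix the constants. Let
$$
\delta=\veps^2/100,\qquad T=\lceil8/(\veps\delta)\rceil,\qquad\eta=\delta/C_0,\qquad\theta_1=\delta .
$$
Given $\theta_1,\dots,\theta_j$, take $C_j$ from Lemma~\ref{lem-slide}, and put $\theta_{j+1}=\min\{\theta_j/2,\ \veps\delta/(8C_j)\}$. Finally, let $G=(4/\delta)\max_{j\le3T}C_j$. All these constants depend only on $\rho$ and the holding time distribution.

\begin{lem}\label{lem-rec}
If $m\ge8/\veps$ and $1\le t\le\sqrt m$, then
$$
w(G^2t)\le(1-\veps/4)\,w(t)+C\Lambda m^{-9/8}.
$$
\end{lem}

\begin{proof}
Write $w=w(t)$, and let
$$
B=\{u\in V_1:Z_u\ge Gt,\ \pi(u,V_o\cap V_2)\le1/2\},\qquad W=\{y\in V_2:Z_y\ge t\}.
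$$
Since $b(y)\le m$, at most $2m|V_o|$ vertices violate the second condition in $B$. For $u\in B$, the weights $\pi(u,\cdot)$ on $V_2$ sum to $1$, and at least half of this mass is on vertices with $\varphi_0(y)\ge\veps$. By Lemma~\ref{lem-layers}(i),
\begin{equation}\label{eq-psi}
\psi_j(u)\ge\psi_1(u)\ge\veps-2\theta_1\ge\veps/2,\qquad u\in B,\ j\ge1 .
\end{equation}

{\em Step 1: choice of $j$.} For each $u$, the inequality
\begin{equation}\label{eq-jump}
\psi_{j+3}(u)-\psi_j(u)>\veps/8
\end{equation}
holds for at most $8/\veps$ of the $T$ indices $j\in\{1,4,\dots,3T-2\}$. Also $\E|B|\le w$. So we can fix a non-random $j$ in this set for which the expected number of $u\in B$ satisfying \eqref{eq-jump} is at most $\delta w$.

{\em Step 2: counting.} Consider the pairs $(u,c)$ with $u\in B\cap U_j^c$, and give such a pair the mass $1/(m\psi_j(u))$. The total mass is $|B|$. Call a pair {\em regular} if $u$ is matched in color $c$ to a vertex $y\in W\setminus V_o$ with
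$$
b(y)\le1/\theta_j\qquad\text{and}\qquad\varphi_j(y)\le\psi_j(u)+\veps/2 .
$$
In this case $y\in D_j^c\setminus D_0^c$. So a given $y\in W\setminus V_o$ occurs in at most $m(\varphi_j(y)-\veps)$ regular pairs, and their total mass is at most
$$
\frac{\varphi_j(y)-\veps}{\varphi_j(y)-\veps/2}\le1-\frac\veps2 .
$$
By \eqref{eq-psi}, an irregular pair has mass at most $2/(\veps m)$. Let $Y$ be the number of irregular pairs with $c=1$. By color symmetry,
\begin{equation}\label{eq-count}
\E|B|\le(1-\veps/2)\,\E|W|+(2/\veps)\,\E Y .
\end{equation}

{\em Step 3: irregular pairs.} Let $h(\sigma^\circ,u,y)=1$ if $Z_u^\circ\ge Gt/2$ and one of the following holds:
$$
y=*,\qquad\text{or}\qquad Z^\circ_y<t,\qquad\text{or}\qquad\varphi^\circ_{j+1}(y)>\psi^\circ_{j+2}(u)+\veps/8 .
$$
Otherwise let $h=0$. We claim that an irregular pair $(u,1)$ satisfies at least one of:
\begin{itemize}
\item[(a)] inequality \eqref{eq-jump};
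\item[(b)] $\sigma(u)\neq *$, and either $\sigma(u)\in V_o$ or $b(\sigma(u))>1/\theta_j$;
\item[(c)] $h(\sigma^\circ,u,\sigma(u))=1$.
\end{itemize}
Indeed, suppose that all three fail. By \eqref{eq-stable} we have $Z_u^\circ\ge Gt/2$. So $y=\sigma(u)$ is a vertex, and $Z_y\ge Z^\circ_y\ge t$. By Lemma~\ref{lem-layers}(ii),
$$
\varphi_j(y)\le\varphi^\circ_{j+1}(y)+\frac1m\le\psi^\circ_{j+2}(u)+\frac\veps8+\frac1m
\le\psi_{j+3}(u)+\frac\veps8+\frac2m\le\psi_j(u)+\frac\veps2 .
$$
Hence the pair is regular, and the claim follows.

Case (a) contributes at most $\delta w$ to $\E Y$. Distinct vertices $u$ have distinct partners, and $\E\sum_yb(y)\le w$. So case (b) contributes at most $\E|V_o|+\delta w$.

For case (c) we estimate $\|h\|$. The expected number of $u$ with $Z_u^\circ\ge Gt/2$ is at most $w$. The terms with $y=*$ therefore contribute at most $2w/G$. The terms with $Z_y^\circ<t$ contribute at most
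$$
\E\sum_{y:Z^\circ_y<t}\frac{Z_y^\circ}{Gt/2}\le\frac{2w}{G}.
$$
By Lemma~\ref{lem-layers}(i), applied in the state $\sigma^\circ$, the remaining terms contribute at most $8\theta_{j+2}w/\veps$. Thus $C_j\|h\|\le2\delta w$. Lemmas~\ref{lem-ep} and \ref{lem-basic} give
$$
(\eta\ce+C_j\beta_0)/m\le\delta w+C\Lambda m^{-9/8}.
$$
So, by Lemma~\ref{lem-slide}, case (c) contributes at most $3\delta w+C\Lambda m^{-9/8}$. Altogether, $\E Y\le5\delta w+C\Lambda m^{-9/8}$.

{\em Step 4: conclusion.} Substituting in \eqref{eq-count}, and adding the vertices excluded from $B$, we get
$$
\E|\{u\in V_1:Z_u\ge Gt\}|\le(1-\veps/2)\,\E|\{y\in V_2:Z_y\ge t\}|+(\veps/10)w+C\Lambda m^{-9/8}.
$$
The same bound holds with $V_1$ and $V_2$ exchanged. Adding the two,
$$
\E|\{v:Z_v\ge Gt\}|\le(1-\veps/2+\veps/5)\,w+C\Lambda m^{-9/8}.
$$
Finally, $\min\{1,Z/(G^2t)\}\le I\{Z\ge Gt\}+G^{-1}\min\{1,Z/t\}$ for all $Z\ge0$, and $1/G\le\veps/20$.
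\end{proof}

We may assume that $m\ge8/\veps$, since smaller $m$ are covered by enlarging $C$. Iterate Lemma~\ref{lem-rec} along $t=1,G^2,G^4,\dots$, starting from \eqref{eq-w1}. Using the monotonicity of $w$, we obtain
\begin{equation}\label{eq-wt}
w(t)\le\frac{C\Lambda}{m}\,t^{-2\gamma}\quad\text{for }1\le t\le\sqrt m,\qquad
\text{where }\gamma=\min\Big\{\frac18,\ \frac{-\log(1-\veps/4)}{4\log G}\Big\}.
\end{equation}
Take $t=\sqrt m$ in \eqref{eq-beta} and in Lemma~\ref{lem-ep}. This gives
\begin{equation}\label{eq-small}
\beta+\ce\le C\Lambda m^{-\gamma}.
\end{equation}
Together with \eqref{eq-beta} and Lemma~\ref{lem-basic}, this proves Theorem~\ref{thm-main}. \qed

\section{Proof of Theorem~\ref{thm-lee}}
\label{sec-lee}

By \eqref{eq-small}, the imbalance per call is now known to be small, and not only bounded. We use this to show that $P$ is almost invariant under exchanging two colors along a path. In this section, all $o(\cdot)$ terms are uniform over networks satisfying \eqref{eq-load}.

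Call $(\sigma,v)$ an {\em end} if exactly one of the colors $1,2$ is busy at $v$. The calls of these two colors then form a maximal path $\Gamma(\sigma,v)$ starting at $v$. Let $\sigma^v$ be the state obtained by exchanging the two colors on this path, keeping the phases. The map $(\sigma,v)\mapsto(\sigma^v,v)$ is an involution on the ends. The expected number of calls of colors $1$ and $2$ is at most $2\Lambda/m$, so the expected number of ends is at most $4\Lambda/m$.

\begin{lem}\label{lem-kempe}
$\sum_{\text{\rm ends}}|P(\sigma)-P(\sigma^v)|=o(\Lambda/m)$.
\end{lem}

\begin{proof}
Let $\hat\sigma$ be $\sigma$ with the calls of colors $1$ and $2$ removed. Define
$$
\Delta=\sum_{\text{slots }(\tau,e,c):\ c\in\{1,2\}}\ \sum_{s\geq 1}\big|P(\tau+(e,c,s))-g_s\zeta_e(\hat\tau)P(\tau)\big| .
$$
Strong connectivity gives $(\sqrt{F_s}-\sqrt{F_0})^2\le CJ(F)$. Also $\sum_xF_0(x)\le\Lambda$ and $\sum_x\sum_{s\ge1}g_sF_s(x)\le\Lambda$. By the Cauchy--Schwarz inequality, $\sum_x\sum_sg_s|F_s-F_0|\le C\sqrt{\Lambda\ce}$. For a slot of color $1$ or $2$, we have $A_e(\tau)\le A_e(\hat\tau)\le A_e(\tau)+1$, so
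$$
|F_0-\zeta_e(\hat\tau)P(\tau)|\le2F_0/(A_e(\tau)+1).
$$
By color symmetry and \eqref{eq-small}, $\Delta\le C(\sqrt{\Lambda\ce}+\beta)/m=o(\Lambda/m)$.

Fix $\ell,t\ge1$. Call an end {\em short} if its path has at most $\ell$ calls, and $Z_y(\hat\sigma)\le t$ at all its vertices $y$. The involution preserves this property. The maximal paths are vertex-disjoint, and $Z_y(\hat\sigma)\le Z_y(\sigma)$. So the expected number of ends that are not short is at most $4\Lambda/(m\ell)+2w(t)$.

For a short end, list the calls of its path as $a_1,\dots,a_i$, starting from $v$. Put $\sigma_l=\sigma-a_1-\dots-a_l$, and $\omega(a)=g_s\zeta_e(\hat\sigma)$ for $a=(e,c,s)$. The number $\tilde P=P(\sigma_i)\prod_{l\le i}\omega(a_l)$ is the same for $(\sigma,v)$ and $(\sigma^v,v)$. Telescoping,
$$
|P(\sigma)-\tilde P|\le\sum_{l\le i}\omega(a_1)\cdots\omega(a_{l-1})\,\big|P(\sigma_{l-1})-\omega(a_l)P(\sigma_l)\big| .
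$$
We sum the $l$-th term over all short ends. Such an end is determined by $\sigma_l$, the call $a_l$ with its orientation, and the calls $a_{l-1},\dots,a_1$, whose colors are forced. Summing $\omega$ over each of these earlier calls gives a factor at most $t$. So the $l$-th terms total at most $2t^{l-1}\Delta$. Consequently,
$$
\sum_{\text{ends}}|P(\sigma)-P(\sigma^v)|\le4\ell t^\ell\Delta+\frac{8\Lambda}{m\ell}+4w(t).
$$
Use \eqref{eq-wt}, let $m\to\infty$, and then let $\ell,t\to\infty$.
\end{proof}

For a type $e=uv$, define two events. In $\mathcal A_e$, color $1$ is free at $u$ and busy at $v$, while color $2$ is busy at $u$ and free at $v$. In $\mathcal B_e$, color $1$ is free at both ends and color $2$ is busy at both ends. Let $\mathcal B_e'$ be the part of $\mathcal B_e$ on which $u\in\Gamma(\sigma,v)$.

For $\sigma\in\mathcal A_e$, the path $\Gamma(\sigma,v)$ enters $V_1$ only through calls of color $1$, so it avoids $u$. Hence $\sigma\mapsto\sigma^v$ is a bijection from $\mathcal A_e$ onto $\mathcal B_e\setminus\mathcal B'_e$, and it increases $A_e$ by one. Let $\chi_e$ be either $(\alpha_e-A_e/m)^+$ for all $e$, or $\alpha_e-A_e/m$ for all $e$. Then $|\chi_e|\le1$, and the bijection changes $\chi_e$ by at most $1/m$. Since $\lambda(v)\le m$, Lemma~\ref{lem-kempe} gives
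\begin{equation}\label{eq-swap}
\sum_e\lambda_e\,\E\big[\chi_e\big(I\{\mathcal A_e\}-I\{\mathcal B_e\}\big)\big]=-\sum_e\lambda_e\,\E\big[\chi_eI\{\mathcal B_e'\}\big]+o(\Lambda).
\end{equation}

Put $f_v=m-d_v$. By color symmetry, the difference of indicators on the left can be replaced by its average over all ordered pairs of colors, which is
$$
\frac{(f_u-A_e)(f_v-A_e)-A_e(m-f_u-f_v+A_e)}{m(m-1)}=\frac{f_uf_v-mA_e}{m(m-1)} .
$$
We have $\E|d_v-\lambda(v)|\le\sqrt m+\E(N_v-d_v)$. By Little's law, $\sum_v\E(N_v-d_v)=2\Lambda P_{\rm loss}$. So Theorem~\ref{thm-main} gives $\sum_v\lambda(v)\E|d_v-\lambda(v)|/m=o(\Lambda)$. The left side of \eqref{eq-swap} therefore equals
$$
\sum_e\lambda_e\,\E[\chi_e(\alpha_e-A_e/m)]+o(\Lambda).
$$

For the first choice of $\chi_e$, the sum on the right of \eqref{eq-swap} is non-negative, and \eqref{eq-lee1} follows. For the second choice, note that on $\mathcal B'_{uv}$ the vertex $u$ is the other endpoint of $\Gamma(\sigma,v)$. So each end $(\sigma,v)$ accounts for at most one $u$, and $\sum_e\lambda_e\pr(\mathcal B'_e)\le4(\Lambda/m)\max_e\lambda_e$. This gives \eqref{eq-lee2}. \qed

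\section{Discussion}
\label{sec-discuss}

Under Poisson traffic, the factor two between rearrangeable and nonblocking Clos networks disappears asymptotically, and the simplest routing rule is enough to remove it. Taking $n>m$, the results also cover random wavelength assignment in an optical switch with $m$ wavelengths and no converters.

Our bound is weaker than the classical approximations in two respects. They predict internal blocking that is exponentially small in $m$, whereas we prove a polynomial bound, with a very small exponent $\gamma$. They also apply to each call type separately, whereas we control the average over arriving calls. Both strengthenings remain open.

The constants depend on the phase-type representation, so our argument does not reach all holding time distributions by approximation. It would also be interesting to treat non-bipartite traffic, where the matching polytope has odd-set constraints, and networks with more than three stages.

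\appendix
\begin{center}
{\Large\textbf{Appendix}}
\end{center}

\section{Proofs of Lemmas~\ref{lem-basic} and \ref{lem-disc}}
\label{app-a}

Let $\bar q=\max_sq_{s0}$, and note that $\sum_sg_sq_{s0}^2\le\bar q$.

\begin{proof}[Proof of Lemma~\ref{lem-basic}]
For a Poisson variable and $i\ge1$, we have $\pr\{N_v\ge i\}\le\lambda(v)\pr\{N_v\ge i-1\}$. Since $\lambda(v)\le(1-2\veps)m$, the Chernoff bound gives $\pr\{N_v>(1-\veps)m\}\le C\lambda(v)m^{-3}$. Summing over $v$ proves the first claim.

For the second claim it suffices to show that $\pr\{d_v=n\}\le C/\sqrt n$, because $n\ge m/2$. If $\lambda(v)\le n/2$, this follows from Chebyshev's inequality for $N_v$.

Suppose that $\lambda(v)>n/2$. Consider the calls at $v$ that arrive during $[0,1]$, find $d_v=n$, and have holding time greater than $1$. Their expected number is $p_1\lambda(v)\pr\{d_v=n\}$, where $p_1>0$ is the probability that a holding time exceeds $1$. When the last of them arrives, the infinite-server system contains all of them, together with $n$ accepted calls at $v$. So their number is at most $\sup_{\xi\le1}|N_v(\xi)-\lambda(v)|$. Now
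$$
N_v(\xi)-\lambda(v)=\big(N_v(0)-\lambda(v)\big)+\int_0^\xi\sum_{e\ni v}\big(\lambda_e-R_e(\xi')\big)\,d\xi'+M(\xi),
$$
where $M$ is a martingale with $\E M(1)^2=2\lambda(v)$. The first term has variance $\lambda(v)$. The integrand has mean zero and variance at most $\bar q\lambda(v)$. By Doob's inequality, the expected supremum is at most $C\sqrt{\lambda(v)}$. Hence $\pr\{d_v=n\}\le C/\sqrt{\lambda(v)}\le C/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-disc}]
Fix $\theta>0$. For a non-random set $S$ of types, put
$$
\xi_S=\exp\big(\theta(\lambda(S)-R(S))-\theta^2\bar q\lambda(S)/2\big).
$$
The Poisson Laplace transform and the inequality $e^{-a}-1\le-a+a^2/2$, $a\ge0$, give $\E\xi_S\le1$. Let $p_S=\pr\{X=S\}$. Then $\E[p_X\xi_X]\le\sum_Sp_S\E\xi_S\le1$. By Jensen's inequality, $\E\log\xi_X\le\Ent(X)$, that is,
$$
\E[\lambda(X)-R(X)]\le\theta\bar q\,\E\lambda(X)/2+\Ent(X)/\theta .
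$$
Optimize over $\theta$.
\end{proof}

\section{Proof of Lemma~\ref{lem-ep}}
\label{app-b}

Write $w=w(t)$.

{\em Step 1: harmonic numbers.} The total arrival flow equals the total departure flow. So in Lemma~\ref{lem-identity} we may add Euler's constant to $\log A_e(\tau)$. The result lies between $H(A_e(\tau)-1)$ and $H(A_e(\tau))$. We use the upper value for departures and the lower value for arrivals.

A departure of a type-$e$ call increases $A_e$ by one, and such departures occur at rate at most $R_e$. So the departure terms total at most $\E\sum_eR_eH(A_e+1)$. For $A\ge1$ we have $H(A-1)\ge H(A+1)-3/(A+1)$, and for $A=0$ the right side is negative. So the arrival terms total at least $\E\sum_e\lambda_eH(A_e+1)-3\beta-H(m)\beta_0$. By \eqref{eq-beta} and Lemma~\ref{lem-basic},
\begin{equation}\label{eq-b1}
\ce\le\E\sum_e(R_e-\lambda_e)H(A_e+1)+3mw+C\Lambda m^{-1/8}.
\end{equation}

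{\em Step 2: lightly loaded vertices.} Call $v$ {\em heavy} if $\lambda(v)\ge m^{3/4}$, and {\em light} otherwise. The set $V_h$ of heavy vertices has $|V_h|\le2\Lambda m^{-3/4}$. Let $A'_e\ge A_e$ be the number of colors free at all heavy ends of $e$.

If both ends are heavy, then $A_e'=A_e$. Otherwise, let $d$ be the sum of $d_v$ over the light ends of $e$. Then $A'_e-A_e\le d$ and $\E d\le2m^{3/4}$. If $d\le\veps m/2$ and neither end is in $V_o$, then $A_e\ge\veps m/2$. Hence
$$
H(A'_e+1)-H(A_e+1)\le\frac{2d}{\veps m}+H(m+1)\big(I\{d>\veps m/2\}+I\{e\text{ meets }V_o\}\big).
$$
By Markov's inequality and Lemma~\ref{lem-basic}, the sum of the expectations, with weights $\lambda_e$, is at most $C\Lambda m^{-1/8}$. Since $R_e\ge0$, inequality \eqref{eq-b1} remains true with $A'_e$ in place of $A_e$, after enlarging $C$.

{\em Step 3: sampling colors.} We use the formula $H(a+1)=\int_0^1(1-(1-p)^{a+1})\,dp/p$ and the equality $\E R_e=\lambda_e$. They give
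$$
\E\sum_e(R_e-\lambda_e)H(A_e'+1)=\int_0^1\Psi(p)\frac{dp}{p},\qquad
\Psi(p)=\E\sum_e(\lambda_e-R_e)(1-p)^{A'_e+1}.
$$
Let $Q$ be a random set of colors, independent of everything else, that contains each color independently with probability $p$. Let $X$ be the set of types $e$ such that no color of $Q$ is free at all heavy ends of $e$. Then
$$
\Psi(p)=(1-p)\,\E[\lambda(X)-R(X)].
$$

For fixed $Q$, the set $X$ is determined by $|Q||V_h|$ bits. Apply Lemma~\ref{lem-disc} for each $Q$, and average over $Q$ by Jensen's inequality. This gives
$$
\Psi(p)\le C\sqrt{\Lambda pm|V_h|}\le C\Lambda m^{1/8}\sqrt p .
$$
So the range $p\le m^{-1/2}$ contributes at most $C\Lambda m^{-1/8}$ to the integral.

For $p>m^{-1/2}$, let $W'=\{v\in V_h:Z_v\ge t\}$ and $w'=\E|W'|\le\min\{w,|V_h|\}$. Let $X'$ consist of the types in $X$ with both ends in $W'$. For fixed $Q$, the set $X'$ is determined by $W'$ and a further $|Q||W'|$ bits. So $\Ent(X')\le|V_h|+|Q|w'$, and $\E\lambda(X')\le mw'$. As before,
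$$
\E[\lambda(X')-R(X')]\le C\sqrt{mw'(|V_h|+pmw')}\le C\big(\sqrt m\,|V_h|+mw\sqrt p\big).
$$
Each type in $X\setminus X'$ has an end $v$ with $Z_v<t$, or a light end with $Z_v\ge t$. For these types we drop the term $-R_e$, and use $(1-p)^{A'_e+1}\le\min\{1,1/(p(A_e+1))\}$. Their contribution to $\Psi(p)$ is at most
$$
\frac1p\,\E\sum_{v:Z_v<t}Z_v+m^{3/4}\,\E|\{v:Z_v\ge t\}|\le\frac{tw}{p}+m^{3/4}w .
$$
Integrating these bounds against $dp/p$ over $[m^{-1/2},1]$, we get at most
$$
C\big(\Lambda m^{-1/4}\log m+mw+t\sqrt m\,w+m^{3/4}w\log m\big)\le C\big(mw+\Lambda m^{-1/8}\big),
$$
because $t\le\sqrt m$. Together with Steps 1 and 2, this proves the lemma. \qed

\end{document}
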